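# An integral test for the largest eigenvalue of Wigner minors and Gaussian β-corners

Claude

*Autonomous unpublished manuscript*

**Abstract.** The law of fractional logarithm gives the leading order of the almost sure extremes of the largest eigenvalue of nested random matrices. We determine exactly which monotone boundaries are crossed infinitely often, from above and from below. The result holds for real and complex Wigner minor processes and for the Gaussian β-corners process with any β>0.

## 1. Results

We consider two models.

**(W) Wigner minors, β∈{1,2}.** Let $(x_{ij})_{i,j\ge1}$ be a Hermitian array, real if β=1, with centred entries that are independent up to symmetry. Assume $E|x_{ij}|^2=1$ for $i\ne j$, $Ex_{ii}^2=2/\beta$, and $\sup_{i,j}E|x_{ij}|^q<\infty$ for all $q$. If β=2, assume also $Ex_{ij}^2=0$ for $i\neq j$. Let $\lambda_n$ be the largest eigenvalue of $G_n=(x_{ij})_{i,j\le n}$.

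**(C) Gaussian β-corners, β>0.** This is the Markov chain $\mu^{(n)}=(\mu^{(n)}_1>\dots>\mu^{(n)}_n)$ in which, given $\mu^{(n-1)}=\nu$, the next state is the spectrum of
$$B_n=\begin{pmatrix}\operatorname{diag}\nu&(\sqrt{\xi_{n,j}})_{j<n}\\ (\sqrt{\xi_{n,j}})_{j<n}^{\mathsf T}&\zeta_n\end{pmatrix}.$$
The variables $\xi_{n,j}\sim\chi^2_\beta/\beta$ and $\zeta_n\sim N(0,2/\beta)$ are all independent. Put $\lambda_n=\mu_1^{(n)}$. For β=1,2 this is the eigenvalue process of the GOE or GUE minors.

In both models $X_n=n^{1/6}(\lambda_n-2\sqrt n)$ converges in law to $\mathrm{TW}_\beta$. By [RRV], as $t\to\infty$,
$$-\log P(\mathrm{TW}_\beta>t)\sim\tfrac{2\beta}3t^{3/2},\qquad-\log P(\mathrm{TW}_\beta<-t)\sim\tfrac\beta{24}t^3.\tag{1}$$

### Previous results

The law of fractional logarithm, which answers a question of Kalai, states that almost surely
$$\limsup_{n}\frac{X_n}{(\log n)^{2/3}}=(2\beta)^{-2/3},\qquad\liminf_n\frac{X_n}{(\log n)^{1/3}}=-(8/\beta)^{1/3}.\tag{2}$$
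For the GUE, Paquette and Zeitouni [PZ] proved the limsup, and Baslingker, Basu, Bhattacharjee and Krishnapur [BBBK] proved the liminf. Bao, Cipolloni, Erdős, Henheik and Kolupaiev [BCEHK] proved (2) for (W). Bao and Xu [BX] proved it for (C). To my knowledge, these leading-order statements are the strongest known.

### New results

**Theorem 1.** *In model (W) or (C), let $t_n\ge1$ be any nondecreasing sequence. Then $P(X_n>t_n\text{ infinitely often})$ is $0$ or $1$ according as*
$$\sum_n n^{-2/3}\,t_n\,P(\mathrm{TW}_\beta>t_n)$$
*converges or diverges. Likewise, $P(X_n<-t_n\text{ infinitely often})$ is $0$ or $1$ according as*
$$\sum_n n^{-2/3}\,t_n^4\,P(\mathrm{TW}_\beta<-t_n)$$
*converges or diverges.*

This is the analogue of the Kolmogorov–Erdős–Feller test for random walks. By (1), it contains (2). It also gives the lower-order terms.

**Corollary 2.** *In model (W), each event below almost surely occurs infinitely often if $c\le c_*$, and finitely often if $c>c_*$.*

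| β | event | $c_*$ |
|---|---|---|
| 2 | $X_n>(\frac14\log n+c\log\log n)^{2/3}$ | $1/2$ |
| 2 | $X_n<-(4\log n+c\log\log n)^{1/3}$ | $55/2$ |
| 1 | $X_n>(\frac12\log n+c\log\log n)^{2/3}$ | $7/4$ |
| 1 | $X_n<-(8\log n-16\sqrt{\log n}+c\log\log n)^{1/3}$ | $111/2$ |

*In model (C), for every β>0, almost surely*
$$\limsup_n\frac{\max(X_n,0)^{3/2}-(2\beta)^{-1}\log n}{\log\log n}=\frac5{2\beta}-\frac34.$$

*Proof.* For β=1,2, the Tracy–Widom formulas give $P(\mathrm{TW}_\beta>t)\asymp t^{-3\beta/4}e^{-2\beta t^{3/2}/3}$. By [BBD],
$$P(\mathrm{TW}_2<-t)\asymp t^{-1/8}e^{-t^3/12},\qquad P(\mathrm{TW}_1<-t)\asymp t^{-1/16}e^{-t^3/24-t^{3/2}/(3\sqrt2)}.$$
So the four series have terms of order $n^{-1}(\log n)^a$, with $a$ equal to $-\frac13-\frac{4c}3$, $\frac{31}{24}-\frac c{12}$, $\frac16-\frac{2c}3$ and $\frac{21}{16}-\frac c{24}$ respectively. For general β, use $P(\mathrm{TW}_\beta>t)=t^{-3\beta/4+o(1)}e^{-2\beta t^{3/2}/3}$ from [DV]. ∎

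The Plancherel growth process, also studied in [BBBK], is not treated here.

### Method

Earlier proofs treat level differences below $n^{2/3-\varepsilon}$ and above $n^{2/3+\varepsilon}$. An integral test cannot afford that gap. We control all scales at once, up to constants. Section 4 bounds the variance of a weighted count of crossings by negative Sobolev norms of single-level events. Section 5, the main step, estimates these norms. Section 3 gives the matching maximal inequality, and Section 6 passes from (C) to (W).

### Notation

Fix a sign $\pm$. Put $\gamma=3/2$ for $+$ and $\gamma=3$ for $-$. Write
$$T(t)=P(\pm\mathrm{TW}_\beta>t),\quad L=\log n,\quad\kappa=L^{1-1/\gamma},\quad\ell=n^{-1/6}/\kappa,\quad w_n=\kappa^2n^{-2/3}.$$
Thus $\kappa=L^{1/3}$ for the upper tail and $\kappa=L^{2/3}$ for the lower tail. Call $t$ *admissible at $n$* if $n^{-3}\le T(t)\le n^{-1/20}$. In that case $t\asymp L^{1/\gamma}$.

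Throughout, $n$ is large. Constants may depend on β and on the moment bounds. The symbol $O(n^{-\infty})$ means $O(n^{-q})$ for every $q$, and "w.o.p." means with probability $1-O(n^{-\infty})$. Sections 2–5 concern model (C), for which we write $T_n(t)=P(\pm X_n>t)$.

## 2. Single-level estimates

Let $J=J_n$ be the symmetric tridiagonal matrix with independent diagonal entries $a_k\sim N(0,2/\beta)$ and off-diagonal entries $b_k\sim\chi_{\beta(n-k)}/\sqrt\beta$. By [DE], its eigenvalues have density proportional to
$$\prod_{i<j}(\mu_i-\mu_j)_+^\beta\prod_ie^{-\beta\mu_i^2/4}.\tag{3}$$
The squared first coordinates $\rho_j$ of its unit eigenvectors are Dirichlet$(\beta/2,\dots,\beta/2)$ and independent of $\mu$.

Deleting the first $K$ rows and columns of $J$ leaves a copy of $J_{n-K}$. For $K=1$, diagonalising this copy turns $J$ into a copy of $B_n$, with the first coordinate moved to the last place. Hence the spectra of $J$ and of this minor have the joint law of $(\mu^{(n)},\mu^{(n-1)})$.

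The first lemma is the classical Chebyshev bound for the Lanczos algorithm.

**Lemma 3.** *Let $L^3\le K\le n$, and let $\lambda^{[K]}$ be the top eigenvalue of the upper left $K\times K$ block of $J$. Then w.o.p. $0\le\mu_1-\lambda^{[K]}\le2\sqrt n\,L^5/K^2$.*

*Proof.* W.o.p. $\|J\|\le3\sqrt n$ and $\rho_1\ge e^{-L^2}$. Put $\delta=\sqrt nL^5/K^2$. Let $U$ be the Chebyshev polynomial of degree $K-1$, rescaled to the interval $[\mu_1-\delta-6\sqrt n,\mu_1-\delta]$. Then $|U|\le1$ on that interval, and $U(\mu_1)\ge\frac12e^{cL^{5/2}}$. The vector $v=U(J)e_1$ is supported on the first $K$ coordinates, and
$$\langle v,(J-\mu_1+2\delta)v\rangle=\sum_j\rho_jU(\mu_j)^2(\mu_j-\mu_1+2\delta)\ge2\delta\rho_1U(\mu_1)^2-6\sqrt n>0.\qquad∎$$

The next lemma makes the convergence in [RRV] quantitative.

**Lemma 4.** *Uniformly in $t\in\mathbb R$,*
$$T(t+Cn^{-1/100})-O(n^{-\infty})\le T_n(t)\le T(t-Cn^{-1/100})+O(n^{-\infty}).$$

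*Proof.* Fix $N$ and put $R=N^{1/100}$. Let $B$ be a Brownian motion with variance $4/\beta$ per unit time. Let $\Lambda_R$ be the minimum of
$$Q(f)=\int_0^R(f'^2+xf^2+2Bff')\,dx$$
over $f\in H_0^1[0,R]$ with $\|f\|_2=1$. We claim that for each $n\in[N,2N]$ there is a coupling in which $|X_n+\Lambda_R|\le N^{-1/100}$ w.o.p.

The claim gives $T_N(t)\le T_{2N}(t-2N^{-1/100})+O(N^{-\infty})$, and the same with $T_N$ and $T_{2N}$ exchanged. Iterating along $N,2N,4N,\dots$ and using $X_n\Rightarrow\mathrm{TW}_\beta$ then proves the lemma.

To prove the claim, put $K+1=\lceil Rn^{1/3}\rceil$ and $h=R/(K+1)=n^{-1/3}(1+O(n^{-1/3}))$. Quantile coupling of the chi-square variables gives independent standard normals $g_k,g_k'$ such that, w.o.p., for $k\le K$,
$$a_k=\sqrt{2/\beta}\,g_k,\qquad b_k=\sqrt n-\frac k{2\sqrt n}+\frac{g_k'}{\sqrt{2\beta}}+O(n^{-2/5}).$$
Choose $B$ with $B(kh)-B((k-1)h)=\sqrt{2h/\beta}\,(g_k+g_k')$. W.o.p. we have $|g_k|,|g_k'|\le L$ and $\sup_{[0,R]}|B|\le R$, and $B$ oscillates by at most $L\sqrt h$ on each mesh interval.

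For $f\in H^1_0$ set $v_k=f(kh)$, and let $f_h$ be the piecewise linear interpolant. Put $Q_n(v)=hn^{1/6}\langle v,(2\sqrt n-J)v\rangle$. Up to an error $O(n^{-1/7})\|f\|_{H^1}^2$,
$$Q_n(v)=\|f_h'\|_2^2+\int xf^2-\sqrt{2h/\beta}\sum_k(g_kv_k^2+g_k'v_kv_{k+1}).$$
By Cauchy–Schwarz, replacing $v_kv_{k+1}$ by $v_k^2$ costs $O(L\sqrt h)\|f\|^2_{H^1}$. Summation by parts then turns the noise term into $\int B(h\lfloor x/h\rfloor)(f^2)'dx$. Therefore
$$Q_n(v)=Q(f)+\|f_h'\|_2^2-\|f'\|_2^2+O(n^{-1/7})\|f\|^2_{H^1},\qquad h\sum v_k^2=\|f\|_2^2+O(h)\|f\|^2_{H^1}.$$
Here $\|f_h'\|_2\le\|f'\|_2$, with equality when $f=f_h$.

We have $Q(f)\ge\frac12\|f'\|_2^2-2R^2\|f\|_2^2$. Comparing with a fixed test function, the normalised minimisers of $Q$ and of $Q_n$ (linearly interpolated) both satisfy $\|f\|^2_{H^1}\lesssim R^2$. Using each as a test function for the other problem shows that the two minima differ by $O(R^2n^{-1/7}+R^4h)$. The discrete minimum is $n^{1/6}(2\sqrt n-\lambda^{[K]})$, which equals $-X_n+O(L^5/R^2)$ by Lemma 3. This proves the claim. ∎

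The density (3) is log-concave. By Prékopa's theorem, $T_n$ is log-concave, and so is its limit $T$. Together with (1), this shows that the slope of $-\log T$ at large $t$ is $\asymp t^{\gamma-1}$.

Let $t$ be admissible at $n$. By Lemma 4 and this slope bound,
$$T_n(t+u)\sim T(t+u)\asymp T(t)\ \text{ if }u=O(1/\kappa),\qquad T(t+u)\sim T(t)\ \text{ if }u=o(1/\kappa).\tag{4}$$
Moreover, the convex function $-\log T_n$ increases by $\asymp1$ on each of $[t,t+1/\kappa]$ and $[t+1/\kappa,t+2/\kappa]$. Hence, with $p=T_n(t)$,
$$T_n(t-u)\le pe^{C\kappa u},\qquad T_n(t+u)\lesssim pe^{-c\kappa u}\qquad(u\ge0),\tag{5}$$
$$T_n(t-u)-T_n(t+u)\lesssim\kappa up\qquad(0\le u\le1/\kappa).\tag{6}$$

**Lemma 5.** *Let $y_*=2\sqrt n+AL^{2/3}n^{-1/6}$, with $A$ a large constant. With probability $1-O(n^{-11})$, we have $y_*-\mu_1\ge L^{2/3}n^{-1/6}$ and*
$$\frac1{((y_*-J)^{-1})_{11}}\le\sqrt n+Cn^{1/6}L^{1/3},\qquad\sum_j\frac1{y_*-\mu_j}\ge\sqrt n-Cn^{1/6}L^{1/3}.$$

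*Proof.* By Lemma 4 and (1), the bound on $\mu_1$ fails with probability $O(n^{-12})$. When it holds, $1/((y_*-J)^{-1})_{11}$ is the minimum of $\langle v,(y_*-J)v\rangle$ over vectors with $v_1=1$. Take $v_k=(1-(k-1)/m)_+$ with $m=\lceil n^{1/3}L^{-1/3}\rceil$. Since $Eb_k=\sqrt n+O(k/\sqrt n)$,
$$E\langle v,(y_*-J)v\rangle=\sqrt n+\sqrt n/m+O\big(mL^{2/3}n^{-1/6}+m^2/\sqrt n\big).$$
The fluctuation is a sum of $O(m)$ independent, uniformly sub-Gaussian variables. It is $O(\sqrt{mL})$ with probability $1-O(n^{-12})$. This proves the first displayed bound of the lemma with that probability.

Finally, $((y_*-J)^{-1})_{11}=\sum_j\rho_j/(y_*-\mu_j)$, and the law of $(\mu,\rho)$ is invariant under cyclic shifts of $\rho$. Apply the first bound to all $n$ shifts and add. ∎

## 3. A maximal inequality

We sharpen the one-sided increment argument of [BCEHK, BX].

**Proposition 6.** *If $t$ is admissible at $N$ and $M\le2/w_N$, then*
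$$P\Big(\max_{N\le n\le N+M}\pm X_n>t\Big)\lesssim T(t).$$

*Proof.* Write $\nu=\mu^{(n-1)}$. The eigenvalue equation for $B_n$ reads
$$\frac{\xi_{n,1}}{\lambda_n-\lambda_{n-1}}=\lambda_n-\zeta_n-\sum_{j\ge2}\frac{\xi_{n,j}}{\lambda_n-\nu_j}.$$
If $y_*>\lambda_n$, the right side increases when $\lambda_n$ is replaced by $y_*$. It then becomes
$$\frac1{((y_*-B_n)^{-1})_{nn}}+\frac{\xi_{n,1}}{y_*-\lambda_{n-1}}.$$
With probability $1-O(n^{-11})$, both Lemma 5 and the bound $\xi_{n,1}\le CL$ apply, so this quantity is at most $\sqrt n+Cn^{1/6}L^{1/3}$.

Now evaluate $L$ and $\kappa$ at $N$, and put $\delta=CN^{-1/3}L^{1/3}$. Define
$$Y_n=N^{1/6}(\lambda_n-2\sqrt n),\qquad S_n=N^{-1/3}\sum_{N<k\le n}\big((1-\delta)\xi_{k,1}-1\big).$$
The preceding bound shows that, outside an event of probability $O(N^{-10})$, the sequence $Y_n-S_n$ is nondecreasing on $[N,N+M]$.

The random walk $S$ is independent of $X_N$. Its total variance is $O(\kappa^{-2})$, and its total drift is $O(L^{1/3}\kappa^{-2})=O(1/\kappa)$. Let $S^*=\max_n|S_n|$. Doob's inequality gives $Ee^{C\kappa S^*}\lesssim1$ for each fixed $C$. Note also that $\pm X_n>t$ implies $\pm Y_n>t-1/\kappa$.

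*Lower tail.* A crossing forces $-X_N>t-1/\kappa-S^*$. By (5), this has probability $\lesssim T(t)Ee^{C\kappa S^*}\lesssim T(t)$.

*Upper tail.* Stop at the first crossing. Conditionally on the past, the remaining increment of $S$ is at least $-C/\kappa$ with probability at least $1/2$. So the crossing probability is at most $2T_{N+M}(t-C'/\kappa)+O(N^{-10})$. This is $\lesssim T(t)$ by Lemma 4 and (4). ∎

## 4. A variance inequality for the corners process

Work in $L^2$ of the law (3), with norm $\|\cdot\|$. Let $\mathcal C_d^n$ be the space of symmetric polynomials of degree at most $d$ that are orthogonal to all those of lower degree. Polynomials are dense, so every $f\in L^2$ has an expansion $f=\sum_df_d$ with $f_d\in\mathcal C_d^n$. Define
$$\|f\|_{-1}^2=\sum_{d\ge1}\frac{\|f_d\|^2}d.$$
For a homogeneous symmetric function $F$ of degree $d$, let $H_nF$ be the projection of $F(\mu^{(n)})$ onto $\mathcal C_d^n$.

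We use two facts about generalised Hermite polynomials [BF, Section 2 and Proposition 3.7]. First, $\mathcal C_d^n$ is an eigenspace of Dyson's generator, so that for symmetric polynomials $g$,
$$E|\nabla g|^2=\frac\beta2\sum_dd\,\|g_d\|^2.\tag{7}$$
Second, let $C_\pi$ be the Jack symmetric functions with parameter $\alpha=2/\beta$, indexed by partitions $\pi$. Then the $H_nC_\pi$ are orthogonal, and
$$\|H_nC_\pi\|^2=c_\pi\prod_{(i,j)\in\pi}\big(n-(i-1)+\alpha(j-1)\big),$$
with $c_\pi>0$ independent of $n$.

Expand $F$ in the Jack basis and compare these products factor by factor. This gives
$$\|H_{n-1}F\|^2\le\Big(1-\frac1{n+\alpha d}\Big)^d\|H_nF\|^2\le\Big(1-\frac d{n+(\alpha+1)d}\Big)\|H_nF\|^2,\tag{8}$$
$$\|H_{n-K}F\|^2\ge(1-2dK/n)\|H_nF\|^2\qquad(d,K\le n/2).\tag{9}$$

Part (b) of the next lemma adapts the revealment argument of Schramm and Steif [SS] to the tridiagonal model.

**Lemma 7.** *Let $F$ be homogeneous of degree $d\ge1$.*

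*(a) $E[H_nF\mid\mu^{(n-1)}]=H_{n-1}F$.*

*(b) Let $\mathcal A_K=\sigma(a_k,b_k:k\le K)$. If $d,K\le n/2$, then $\|E[H_nF\mid\mathcal A_K]\|^2\le(2dK/n)\|H_nF\|^2$.*

*Proof.* Write $J=(0\oplus J')+\Delta$, where $J'$ is the lower right block of size $n-K$. Let $\mu'$ and $\rho'$ be the eigenvalues and weights of $J'$. The matrix $\Delta$ is $\mathcal A_K$-measurable, is independent of $J'$, and is supported on the first $K+1$ coordinates.

Expand $\operatorname{Tr}J^k$. One term is $\operatorname{Tr}J'^k$. Every other term contains a factor $\Delta$. By cyclicity, it depends on $J'$ only through the entries $(J'^j)_{11}=\sum_i\rho_i'\mu_i'^j$, and it has degree less than $k$ in $\mu'$. Express $H_nF$ through power sums and average over the exchangeable weights $\rho'$. We obtain
$$E[H_nF\mid\mathcal A_K,\mu']=H_{n-K}F(\mu')+q(\mu'),\tag{10}$$
where $q$ is a symmetric polynomial of degree less than $d$ with $\mathcal A_K$-measurable coefficients.

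By (10) and orthogonality, $\operatorname{Var}(H_nF\mid\mathcal A_K)\ge\|H_{n-K}F\|^2$. Taking expectations and using (9) proves (b).

For (a), take $K=1$. By (10), $E[H_nF\mid\mu']-H_{n-1}F$ is a symmetric polynomial of degree less than $d$. It therefore suffices to show that $H_nF$ is orthogonal to every symmetric polynomial $q(\mu')$ of degree less than $d$. Cramer's rule gives
$$\prod_i(z-\mu_i')=\sum_j\rho_j\prod_{i\ne j}(z-\mu_i).$$
Hence $E[q(\mu')\mid\mu]$ is a symmetric polynomial in $\mu$ of degree less than $d$, as required. ∎

**Proposition 8.** *For any finite family of square-integrable functions $f^{(n)}=f^{(n)}(\mu^{(n)})$,*
$$\operatorname{Var}\Big(\sum_nf^{(n)}\Big)\lesssim\sum_n\Big(\operatorname{Var}f^{(n)}+n\|f^{(n)}\|_{-1}^2\Big).$$

*Proof.* By Lemma 7(a) and the Markov property, components of different degrees are orthogonal, even at different levels. So we may assume that $f^{(n)}\in\mathcal C_d^n$ for a single $d\ge1$.

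Put $M_m=\sum_{n\ge m}E[f^{(n)}\mid\mu^{(m)}]\in\mathcal C_d^m$ and $\varepsilon_m=d/(m+(\alpha+1)d)$. Then
$$\sum_nf^{(n)}=\sum_m\big(M_m-E[M_m\mid\mu^{(m-1)}]\big)$$
is a sum of martingale differences. By (8), its variance $V$ satisfies $V\ge\sum_m\varepsilon_m\|M_m\|^2$. On the other hand, expanding the square gives
$$V\le2\sum_mE[f^{(m)}M_m]\le2\Big(\sum_m\|f^{(m)}\|^2/\varepsilon_m\Big)^{1/2}V^{1/2}.$$
Thus $V\le4\sum_m(\alpha+1+m/d)\|f^{(m)}\|^2$. ∎

## 5. The negative Sobolev norm of a tail event

In this section $t$ is admissible at $n$. Put $\mathcal E=\{\pm X_n>t\}$, $f=1_{\mathcal E}$, $p=P(\mathcal E)$ and $x=2\sqrt n\pm tn^{-1/6}$.

**Proposition 9.** $\|f\|_{-1}^2\lesssim p\ell^2$.

We split the degrees at $D_0=n^{1/3}L^{-12}$.

### 5.1 Low degrees

Let $1\le D\le D_0$. Write $D=\omega n^{1/3}$, and take $K=\lceil\omega^{-2/3}L^2n^{1/3}\rceil\le n/2$. Define $\tilde f$ like $f$, with $\lambda^{[K]}$ in place of $\mu_1$. Then $\tilde f$ is $\mathcal A_K$-measurable.

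By Lemma 3, this replacement changes $X_n$ by at most $2L\omega^{4/3}$ w.o.p. So (6) gives $\|f-\tilde f\|^2\lesssim pL^2\omega^{4/3}$. In particular $\|\tilde f\|^2\lesssim p$.

Let $g=\sum_{1\le d\le D}f_d$. Lemma 7(b) and Cauchy–Schwarz give $\|E[g\mid\mathcal A_K]\|\le D\sqrt{2K/n}\,\|g\|$. Hence
$$\|g\|^2=E[fg]\le\Big(\|\tilde f\|D\sqrt{2K/n}+\|f-\tilde f\|\Big)\|g\|.$$
Since $D^2K/n\lesssim L^2\omega^{4/3}$, we get $\sum_{1\le d\le D}\|f_d\|^2\lesssim pL^2\omega^{4/3}$. Summing over $D=2^{-j}D_0$ yields
$$\sum_{1\le d\le D_0}\frac{\|f_d\|^2}d\lesssim pn^{-1/3}L^2(L^{-12})^{1/3}\le p\ell^2.\tag{11}$$

### 5.2 High degrees

We shall prove that every symmetric polynomial $g$ satisfies
$$|E[fg]|\lesssim\sqrt p\,\big(\ell\|\nabla g\|+L^{-7}\|g\|\big).\tag{12}$$
To see that this suffices, apply it to $g=\sum_{D_0<d\le D_1}f_d/d$. Put $\Sigma=E[fg]=\sum_{D_0<d\le D_1}\|f_d\|^2/d$. By (7), $\|\nabla g\|^2=\beta\Sigma/2$. Also $\|g\|^2\le\Sigma/D_0$. Therefore
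$$\Sigma\lesssim p(\ell^2+L^{-14}/D_0)\lesssim p\ell^2.$$
Letting $D_1\to\infty$ and adding (11) proves Proposition 9.

We prove (12) by integrating by parts in $\mu_1$ alone.

**Lemma 10.** *Let $\varphi$ be a log-concave probability density with distribution function $\Phi$, and let $s,r>0$. Suppose that either $s>r$, or*
$$\varphi(x+u)\ge c\,\frac{\Phi(x)}s\Big(1+\frac us\Big)^{42}\qquad(0\le u\le2r).\tag{13}$$
*Then, for polynomials $g$, with a constant depending only on $c$,*
$$\Big|\int_{-\infty}^xg\varphi\Big|\lesssim\Phi(x)^{1/2}\Big(s\|g'\|_{L^2(\varphi)}+(s/r)^{21}\|g\|_{L^2(\varphi)}\Big).$$

*Proof.* If $s>r$, use Cauchy–Schwarz. Otherwise, integrate by parts and compare $g(x)$ with its average over $[x+r,x+2r]$:
$$\Big|\int_{-\infty}^xg\varphi\Big|\le\int_{-\infty}^{x+2r}\Phi(x\wedge y)|g'(y)|\,dy+\frac{\Phi(x)}r\int_{x+r}^{x+2r}|g|.$$
Log-concavity of $\Phi$ and (13) at $u=0$ give $\Phi\lesssim s\varphi$ on $(-\infty,x]$. Together with (13), this yields
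$$\int_{-\infty}^{x+2r}\frac{\Phi(x\wedge y)^2}{\varphi(y)}\,dy\lesssim s^2\Phi(x),\qquad\frac{\Phi(x)^2}{r^2}\int_{x+r}^{x+2r}\frac{dy}{\varphi(y)}\lesssim\Phi(x)(s/r)^{43}.$$
Now apply Cauchy–Schwarz to both terms. ∎

Let $\varphi$ be the conditional density of $\mu_1$ given $(\mu_j)_{j\ge2}$. It is log-concave, and on $(\mu_2,\infty)$,
$$(\log\varphi)'(y)=\beta\sum_{j\ge2}\frac1{y-\mu_j}-\frac{\beta y}2.$$

#### Proof of (12) for the lower tail

Here $\mathcal E=\{\mu_1<x\}$. Fix $k$ with $\beta(k-1)\ge42$, and put $s=x-\mu_k$. We first show that on $\mathcal E$ the top $k$ eigenvalues all crowd near $x$:
$$E[s^q\mid\mathcal E]\le C_q\ell^q\qquad(q\ge1).\tag{14}$$

Put $y_j=x-\mu_j$. Condition on $\mathcal E$, on $(\mu_j)_{j>k}$, and on $\bar y=k^{-1}\sum_{j\le k}y_j$. The density of $0<y_1<\dots<y_k$ is then proportional to
$$\prod_{i<j\le k}(y_j-y_i)^\beta\,e^{-\sum_{j\le k}U(y_j)},$$
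where $U$ is convex and may take the value $+\infty$.

Write $y_j=\bar y(1+u\omega_j)$, with $\sum_j\omega_j=0$, $\omega_1=-1$ and $0\le u<1$. The function $u\mapsto\sum_jU(y_j)$ is convex, and by Jensen's inequality it is minimal at $u=0$. So it is nondecreasing. Given $\omega$, the density of $u$ is therefore $u^{m-1}$ times a nonincreasing function, where $m=k-1+\beta k(k-1)/2$. Its mean is at most $m/(m+1)$.

Since $y_1=\bar y(1-u)$ and $y_k\le k\bar y$, we conclude that
$$E[y_k\mid\mathcal E]\le k(m+1)E[y_1\mid\mathcal E]\lesssim\ell,$$
where the last step uses (5). Conditionally on $\mathcal E$, the positive variable $y_k$ has a log-concave law. Its $q$th moment is thus at most $C_q$ times the $q$th power of its mean. This proves (14).

Now take $r=n^{-1/6}L^{-1/3}$, and write $\varphi(y)=e^{V(y)}\prod_{j=2}^k(y-\mu_j)^\beta$. The derivative
$$V'(y)=\beta\sum_{j>k}\frac1{y-\mu_j}-\frac{\beta y}2$$
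is decreasing. Let $\mathcal G=\{\mu_2<x,\ V'(y_*)\ge-C/r\}$, an event determined by $(\mu_j)_{j\ge2}$. For large $C$, Lemma 5 gives $P(\mathcal E\setminus\mathcal G)=O(n^{-11})$.

On $\mathcal G$ we have $V'\ge-C/r$ throughout $(\mu_2,x+2r]$. If also $s\le r$, then $\varphi\lesssim\varphi(x)$ on $(\mu_2,x]$, so $\Phi(x)\lesssim s\varphi(x)$. Moreover $\varphi(x+u)\gtrsim\varphi(x)(1+u/s)^{42}$ for $0\le u\le2r$. Thus Lemma 10 applies on $\mathcal G$.

Take expectations, and use Cauchy–Schwarz and (14):
$$|E[fg]|\lesssim\sqrt p\,\big(\ell\|\nabla g\|+(\ell/r)^{21}\|g\|\big)+P(\mathcal E\setminus\mathcal G)^{1/2}\|g\|.\tag{15}$$
Since $\ell/r=L^{-1/3}$ and $p\gtrsim n^{-3}$, this proves (12).

#### Proof of (12) for the upper tail

Put $\eta=tn^{-1/6}/8\asymp L\ell$ and $x'=2\sqrt n+4\eta$. Write $\nu=(\mu_j)_{j\ge2}$. For a small constant $c>0$, let
$$\mathcal G=\Big\{\max_j\nu_j<x',\ \ \sum_j\frac1{x'-\nu_j}\le\sqrt n-\frac c\ell\Big\}.$$
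On $\mathcal G$ we have $(\log\varphi)'\le-\beta c/\ell$ throughout $[x',\infty)$. Hence $\int_x^\infty\varphi\lesssim\ell\varphi(x)$, and $\varphi(x-u)\ge e^{\beta cu/\ell}\varphi(x)$ for $0\le u\le4\eta$. The reflected Lemma 10 therefore applies with $s=\ell$ and $r=2\eta$, and gives (15) again. It remains to prove $P(\mathcal G^c\mid\mathcal E)\lesssim L^{-14}$.

Let $P_{n-1}$ be the law (3) with $n-1$ particles. Given $\mu_1=y$, the law of $\nu$ is $P_{n-1}$ tilted by the decreasing function $\prod_j(y-\nu_j)_+^\beta$. The density (3) is log-supermodular, so it satisfies the FKG inequality [KR]. Since $\mathcal G^c$ is increasing,
$$P(\mathcal G^c\mid\mathcal E)\le P_{n-1}(\mathcal G^c).$$

By interlacing and Lemma 4, with $P_{n-1}$-probability $1-O(n^{-c'})$, all the numbers $u_j=\nu_j-2\sqrt n$ are at most $\eta/5$. For $u\le\eta/5$, cross-multiplication shows that
$$\frac1{4\eta-u}\le\frac{\eta/2-u}{u^2+\eta^2}=\big(\operatorname{Re}-\tfrac12\operatorname{Im}\big)\frac1{i\eta-u}.$$
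On that event, $\sum_j(x'-\nu_j)^{-1}\le(\operatorname{Re}-\frac12\operatorname{Im})S(z)$, where $S(z)=\sum_j(z-\nu_j)^{-1}$ and $z=2\sqrt n+i\eta$.

The optimal local law [BMP, Theorem 1.1 and Remark 1.3] states, in our scaling, that
$$E|S(z)-S_0(z)|^q\le C_q\eta^{-q},\qquad S_0(z)=\tfrac12\big(z-\sqrt{z^2-4(n-1)}\big),$$
whenever $0<\operatorname{Im}z=\eta\le c_0\sqrt n$ and $|\operatorname{Re}z|\le2\sqrt{n-1}+\eta$. Our $z$ satisfies these conditions.

We have $S_0(z)=\sqrt n-(1+o(1))e^{i\pi/4}n^{1/4}\eta^{1/2}$ and $n^{1/4}\eta^{1/2}\asymp1/\ell$. So $(\operatorname{Re}-\frac12\operatorname{Im})S_0(z)\le\sqrt n-2c/\ell$ if $c$ is small. Markov's inequality with $q=14$ now gives
$$P_{n-1}(\mathcal G^c)\lesssim(\ell/\eta)^{14}+n^{-c'}\lesssim L^{-14}.$$
This proves (12), and with it Proposition 9. ∎

### 5.3 The second moment bound

Let $I$ be a finite set of large integers, and let $t_n$ be admissible at $n$ for each $n\in I$. Since $w_n\le1$ and $nw_n\ell^2=1$, Propositions 8 and 9 give
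$$\operatorname{Var}\Big(\sum_{n\in I}w_n1_{\{\pm X_n>t_n\}}\Big)\lesssim\sum_{n\in I}w_nT(t_n).\tag{16}$$

## 6. Comparison for Wigner minors

Write $H=G_n/\sqrt n$, $R(z)=(z-H)^{-1}$ and $m(z)=(z-\sqrt{z^2-4})/2$. We use the isotropic local law and delocalisation [BEKYY], and edge rigidity [EKYY]. Fix $\varepsilon>0$, deterministic unit vectors $v,w$, and a bounded $z$ with $\operatorname{Im}z\ge n^{-2/3}$. Then w.o.p.
$$|\langle v,(R(z)-m(z))w\rangle|\le n^\varepsilon\Big(\sqrt{\frac{|\operatorname{Im}m(z)|}{n\operatorname{Im}z}}+\frac1{n\operatorname{Im}z}\Big),\qquad|\lambda_{\max}(H)-2|\le n^{-2/3+\varepsilon},\tag{17}$$
and all coordinates of unit eigenvectors have modulus at most $n^{-1/2+\varepsilon}$. These estimates are uniform given the moment bounds.

The proof below combines a smoothed maximum, as in [LLM], with Bernoulli interpolation, as in [KY]. Tail comparisons for a single matrix appear in [EX].

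**Proposition 11.** *Let $P,P'$ be the laws of two arrays in (W) with the same β. Let $I\subset[N^{1/4},N]$ be a nonempty set of integers, and let the $t_n$ be real. Let $M$ be either the maximum or the minimum of $\pm X_n-t_n$ over $n\in I$. Then, uniformly in $I$ and $(t_n)$,*
$$P(M>0)\le(1+o(1))\,P'(M>-N^{-1/1000})+O(N^{-\infty}).$$

*Proof.* **Smoothing.** Put $\theta=N^{1/400}$ and $Z_n=\operatorname{Tr}\exp\big(\theta n^{1/6}(G_n-2\sqrt n)\big)$. In the definition of $M$, replace $X_n$ by $\theta^{-1}\log Z_n$. Also replace $\max_nu_n$ by $\theta^{-1}\log\sum_ne^{\theta u_n}$, or $\min_nu_n$ by $-\theta^{-1}\log\sum_ne^{-\theta u_n}$. The result $\widetilde M$ satisfies $|\widetilde M-M|\le2\theta^{-1}\log N$.

Let $\Psi=(1+e^{-\theta\widetilde M-\sqrt\theta})^{-1}$. Then
$$1_{\{M>0\}}-O(N^{-\infty})\le\Psi\le1_{\{M>-N^{-1/1000}\}}+O(N^{-\infty}).$$
Regard $\Psi$ as a function of $(\log Z_n)_{n\in I}$. The absolute values of its partial derivatives of any fixed order sum to $O(\Psi)$.

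**Interpolation.** Under $P_s$, draw each entry independently from its $P$-law with probability $s$, and from its $P'$-law otherwise. By Gronwall's inequality, it suffices to show
$$\Big|\frac d{ds}E_s\Psi\Big|\lesssim\theta^{12}N^{-1/24}E_s\Psi+O(N^{-\infty}).\tag{18}$$

For $i\le j\le N$, let $G^{ij}$ be $G=G_N$ with the entries $(i,j)$ and $(j,i)$ set to zero. Let $A_{ij}$ and $A'_{ij}$ be Hermitian matrices carrying only these entries, drawn from $P$ and $P'$ independently of $G$. Then
$$\frac d{ds}E_s\Psi=\sum_{i\le j}E\big[\Psi(G^{ij}+A_{ij})-\Psi(G^{ij}+A'_{ij})\big].$$
Expand about $G^{ij}$. The terms of order at most two cancel, because two moments match. In the third-order term, replace $G^{ij}$ by $G$. Writing $\partial_A$ for the derivative in direction $A$, we are left with
$$\frac16\sum_{i\le j}E\big[(\partial^3_{A_{ij}}-\partial^3_{A'_{ij}})\Psi(G)\big]\tag{19}$$
and remainders. The remainders are fourth derivatives in the $(i,j)$ entry, taken at matrices that differ from $G$ only in that entry.

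Let $K_n=\sum_{i\le j\le n}E[A_{ij}^3-A_{ij}'^3]$. This is a deterministic $n\times n$ matrix with bounded entries.

**Derivatives of $Z_n$.** Put $\tau=\theta n^{2/3}$. Let $\Gamma$ be the boundary of the half-strip $\{\operatorname{Re}z\le\lambda_{\max}(H)+1/\tau,\ |\operatorname{Im}z|\le1/\tau\}$. Then $\|R\|\le\tau$ on $\Gamma$, and $\tau\oint_\Gamma|e^{\tau(z-2)}||dz|\lesssim Z_n$. For $A$ carrying one entry $(i,j)$ with $i\le j\le n$,
$$\partial_A^kZ_n=\frac{(k-1)!\,\tau}{2\pi\mathrm i\,n^{k/2}}\oint_\Gamma e^{\tau(z-2)}\big(\operatorname{Tr}(AR(z))^k-\operatorname{Tr}A^k\big)\,dz.\tag{20}$$
The subtracted constant integrates to zero.

By (20), the first four derivatives of $\Psi$ are always $O(N^C)$. We may therefore discard events of probability $O(N^{-\infty})$. In particular, in the remainders we may assume that all entries have modulus at most $\theta$. By (17), we may also assume that, for every $n\in I$,
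$$|\lambda_{\max}(H)-2|\le\theta n^{-2/3},\qquad|\langle v,(R(z_0)-1)w\rangle|\le\theta n^{-1/3},\qquad z_0=2+\mathrm i\theta n^{-2/3}.$$
Here $v,w$ range over the coordinate vectors and the normalised nonzero columns of $K_n$.

Let $\Gamma_0$ be the part of $\Gamma$ with $\operatorname{Re}z\ge\lambda_{\max}(H)-\theta n^{-2/3}$. The rest of $\Gamma$ carries a factor $e^{-\theta^2}$ and is negligible. On $\Gamma_0$ we have $|z-z_0|\lesssim\theta n^{-2/3}$, and
$$R(z)-R(z_0)=(z_0-z)R(z_0)\big(1+(z_0-z)R(z)\big)R(z_0).$$
The middle factor has norm $O(\theta^2)$. Ward's identity gives $\|R(z_0)v\|^2=\|R(z_0)^*v\|^2\le n^{1/3}$. Hence
$$|\langle v,(R(z)-1)w\rangle|\lesssim\theta^3n^{-1/3}\qquad(z\in\Gamma_0).\tag{21}$$
Inserting this into (20) gives
$$|\partial_A^kZ_n|\lesssim\|A\|^k\theta^3n^{-1/3-k/2}Z_n\qquad(1\le k\le4).\tag{22}$$

These bounds are stable when the $(i,j)$ entry of $G$ is changed by $O(\theta)$. By the resolvent identity, the resolvent continues to exist on $\Gamma_0$, so no eigenvalue crosses $\Gamma$. Its $\{i,j\}$ block changes there by $O(\theta n^{-1/2})$. Thus (22) holds at the changed matrix, with the original $Z_n$ on the right. The case $k=1$ then shows that every $Z_n$, and hence $\Psi$, changes by a factor $1+o(1)$.

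**Summation.** By the chain rule, $\partial_A^k\Psi$ is a linear combination of products
$$\prod_{l=1}^r\frac{\partial_A^{k_l}Z_{n_l}}{Z_{n_l}},\qquad k_l\ge1,\quad\sum_lk_l=k.$$
The coefficients do not depend on $A$, and their absolute values sum to $O(\Psi)$. A product vanishes unless every $n_l$ is at least $\bar\jmath=\max(j,N^{1/4})$.

By (22), each product with $k=4$, or with $k=3$ and $r\ge2$, is $O(\|A\|^k\theta^{12}\bar\jmath^{\,-13/6})$. Mixed fourth derivatives obey the same bound by polarisation. Since $\sum_{i\le j}\bar\jmath^{\,-13/6}\lesssim N^{-1/24}$, all these terms are within the bound (18).

It remains to treat the terms of (19) with $r=1$. On $\Gamma_0$,
$$\operatorname{Tr}(AR)^3-\operatorname{Tr}A^3=3\operatorname{Tr}\big(A^3(R-1)\big)+O(\|A\|^3\theta^6n^{-2/3}).$$
Average over $A_{ij}$ and $A_{ij}'$, subtract, and sum over $i\le j\le n$. The result is $3\operatorname{Tr}(K_n(R-1))+O(\theta^6n^{4/3})$. The columns of $K_n$ have norm $O(\sqrt n)$, so (21) bounds this trace by $O(\theta^3n^{7/6})$. By (20), the total contribution of these terms is $O(\Psi\theta^6\max_{n\in I}n^{-1/6})=O(\Psi\theta^6N^{-1/24})$. This proves (18). ∎

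## 7. Proof of Theorem 1

Put $q(t)=t^{2\gamma-2}T(t)$, so that the series in the theorem is $\sum_nn^{-2/3}q(t_n)$. The slope bound on $-\log T$ gives $q(t')\lesssim q(t)$ for $1\le t\le t'$.

**Reduction to admissible boundaries.** Define $\alpha_n<\alpha_n'$ by $T(\alpha_n)=n^{-1/10}$ and $T(\alpha_n')=n^{-2}$. Then $\sum_nn^{-2/3}q(\alpha_n')<\infty$. Whenever $t_n\le\alpha_n$, monotonicity gives
$$\sum_{n/2\le k\le n}k^{-2/3}q(t_k)\gtrsim\sum_{n/2\le k\le n}k^{-2/3}q(t_k\vee\alpha_k)\gtrsim n^{1/3-1/10}.\tag{23}$$

If the series converges, (23) shows that $t_n>\alpha_n$ eventually. We replace $t_n$ by $t_n\wedge\alpha_n'$, which preserves convergence and monotonicity and only adds crossings.

If the series diverges, we replace $t_n$ by $t_n\vee\alpha_n$. Either finitely many terms change or (23) applies infinitely often, so the series still diverges. We then discard the indices with $t_n>\alpha_n'$, whose contribution is finite. Both steps only remove crossings.

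In either case we may assume $\alpha_n\le t_n\le\alpha_n'$. The terms of the series are then $\asymp w_nT(t_n)$. Put
$$\mathcal E_n=\{\pm X_n>t_n\},\qquad\mathcal E_n'=\{\pm X_n>t_n-n^{-1/1000}\}.$$
Both thresholds are admissible. By (4) and Proposition 11, applied in both directions, $P(\mathcal E_n)\sim P(\mathcal E_n')\sim T(t_n)$ in both models.

**Convergent case.** Let $N_{j+1}=N_j+\lceil1/w_{N_j}\rceil$. Apply Proposition 6, together with Proposition 11 in model (W). By monotonicity of $t_n$,
$$P\Big(\bigcup_{N_j\le n\le N_{j+1}}\mathcal E_n\Big)\lesssim T(t_{N_j})\lesssim\sum_{N_{j-1}<n\le N_j}w_nT(t_n).$$
The right side is summable in $j$. By the Borel–Cantelli lemma, almost surely only finitely many $\mathcal E_n$ occur.

**Divergent case.** Let $P^C$ be the law of model (C) with the same β. We claim that for $m\le n$, with $o(1)$ referring to $m\to\infty$,
$$P(\mathcal E_m\cap\mathcal E_n)\le(1+o(1))P^C(\mathcal E_m'\cap\mathcal E_n')+O(n^{-\infty}).\tag{24}$$
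This is trivial in model (C). In model (W), it follows from Proposition 11 when $m\ge n^{1/4}$.

When $m<n^{1/4}$, resample the upper left $m\times m$ block of $G_n$. The new matrix has the same law and is independent of $G_m$. Use the top eigenvector of each matrix as a test vector for the other. By delocalisation, $X_n$ changes w.o.p. by at most $n^{1/6}m^2n^{-1+\varepsilon}\le n^{-1/4}$. This applies to the Gaussian array too. Hence, up to errors $O(n^{-\infty})$,
$$P(\mathcal E_m\cap\mathcal E_n)\le P(\mathcal E_m)P(\mathcal E_n'),\qquad P^C(\mathcal E_m'\cap\mathcal E_n')\ge P^C(\mathcal E_m')P^C(\mathcal E_n).$$
Both products are $(1+o(1))T(t_m)T(t_n)$, which proves (24).

Let $I\subset[n_0,\infty)$ be a finite set of retained indices. Put $S=\sum_{n\in I}w_n1_{\mathcal E_n}$ and $\sigma=\sum_{n\in I}w_nT(t_n)$. By (24) and (16), with $o(1)$ referring to $n_0\to\infty$,
$$ES=(1+o(1))\sigma,\qquad ES^2\le(1+o(1))(\sigma^2+C\sigma)+O(1).$$
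Since the series diverges, we can let $\sigma\to\infty$ with $n_0$ fixed. The inequality $P(S>0)\ge(ES)^2/ES^2$ then gives
$$P\Big(\bigcup_{n\ge n_0}\mathcal E_n\Big)\ge1-o(1).$$
Letting $n_0\to\infty$ shows that almost surely infinitely many $\mathcal E_n$ occur. ∎
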